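\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\makeatletter\let\c@equation\c@theorem\makeatother

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\chr}{char}
\newcommand{\EE}{\mathcal E}
\newcommand{\TT}{\mathcal T}
\newcommand{\kk}{\Bbbk}
\newcommand{\pp}{\mathfrak p}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bl}{{\boldsymbol\lambda}}

\begin{document}

\title[The quadratic dual of the Fomin-Kirillov algebras]
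{Semiprimeness, depth and Koszulity of the\\ quadratic dual of the Fomin-Kirillov algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\EE_n^!$ be the quadratic dual of the Fomin-Kirillov algebra $\EE_n$. We prove the conjecture of Walton and Zhang that $\EE_n^!$ has depth one. More precisely, in every characteristic, its $i$-th local cohomology module is nonzero exactly when $1\le i\le\lfloor n/2\rfloor$. We show that $\EE_n^!$ is semiprime if and only if the characteristic does not divide $n!/2$, and we classify its simple modules. In characteristic zero we find its PI degree, its minimal primes, and the normalization of its center. Finally, for all $n\ge3$ and in every characteristic, we prove that $\EE_n^!$ and $\EE_n$ are $5$-Koszul but not $6$-Koszul.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

In this article $n\ge2$ is an integer and $\kk$ is an algebraically closed field. Its characteristic is arbitrary unless we say otherwise.

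\smallskip
The algebras $\EE_n$ were introduced by Fomin and Kirillov \cite{FK} as a tool for Schubert calculus. In characteristic zero they are finite-dimensional for $n\le5$, and were recently shown to be infinite-dimensional for $n\ge6$ \cite{AAHLRV,Zh}. Their cohomology algebras $\Ext^*_{\EE_n}(\kk,\kk)$ are much less understood. The case $n=3$ was computed by \c{S}tefan and Vay \cite{SV}, and a projective resolution for $n=4$ was built by Herscovich and Li \cite{HL}. The diagonal part of the cohomology algebra is the quadratic dual $\EE_n^!$.

\begin{definition}[$\EE_n$, $\EE_n^!$]\label{def:main}
The algebra $\EE_n$ has generators $x_{i,j}=-x_{j,i}$ of degree one, for distinct $i,j\in[n]:=\{1,\dots,n\}$, and relations
$$x_{i,j}^2=0,\qquad x_{i,j}x_{j,k}+x_{j,k}x_{k,i}+x_{k,i}x_{i,j}=0,\qquad x_{i,j}x_{k,l}=x_{k,l}x_{i,j},$$
where different letters denote different indices. Its quadratic dual $\EE_n^!$ has generators $y_{i,j}=-y_{j,i}$ and relations
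$$y_{i,j}y_{j,k}=y_{j,k}y_{k,i},\qquad y_{i,j}y_{k,l}=-y_{k,l}y_{i,j}.$$
\end{definition}

In characteristic zero, Walton and Zhang \cite{WZ} proved that $\EE_n^!$ is Noetherian, finite over its center, of GK-dimension $\lfloor n/2\rfloor$, of depth at most one, and not prime for $n\ge3$. They conjectured that the depth equals one \cite[Conjecture~0.7]{WZ}. They also asked whether $\EE_n^!$ is semiprime, what its PI degree is, and for which $p$ it is $p$-Koszul \cite[Questions~0.4 and~4.4]{WZ}. We settle these four problems for all $n$.

\begin{notation}[$\Pi_n$, $\pi^*$, $\Pi_n^\circ$, $S_\pi$, $d_\lambda$, $d_n$]\label{not:intro}
Let $\Pi_n$ be the set of set partitions of $[n]$. For $\pi\in\Pi_n$, let $\pi^*$ be the set of blocks with at least two elements, and let $S_\pi\subseteq S_n$ be the subgroup preserving every block. Let $\Pi_n^\circ$ consist of the $\pi$ with at most one singleton block. For a strict partition $\lambda=(\lambda_1>\dots>\lambda_l>0)$ of an integer $r$, put $l(\lambda)=l$ and
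$$d_\lambda=2^{\lfloor (r-l)/2\rfloor}\,\frac{r!}{\lambda_1!\cdots\lambda_l!}\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}.$$
Let $d_n$ be the maximum of $d_\lambda$ over the strict partitions of $n$.
\end{notation}

Our first result is ring-theoretic. It involves the spin group algebra $\TT_n$ of $S_n$ and its subalgebra $\TT_\pi$ attached to $S_\pi$ [Notation~\ref{not:spin}].

\begin{theorem}\label{thm:ring}
The following statements hold in every characteristic.
\begin{enumerate}
\item $\EE_n^!$ is semiprime if and only if $\chr\kk$ is zero or does not divide $n!/2$.
\item The isomorphism classes of simple $\EE_n^!$-modules are in bijection with the triples $(\pi,\zeta,L)$, where $\pi\in\Pi_n$, $\zeta\in(\kk^\times)^{\pi^*}$, and $L$ is an isomorphism class of simple $\TT_\pi$-modules.
\item $\EE_n^!$ and $\TT_n$ satisfy the same polynomial identities.
\end{enumerate}
If $\chr\kk=0$, then we also have the following.
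\begin{enumerate}
\setcounter{enumi}{3}
\item $\EE_n^!$ has the same polynomial identities as the matrix algebra $\mathrm{Mat}_{d_n}(\kk)$. In particular, its PI degree is $d_n$.
\item The minimal primes of $\EE_n^!$ are in bijection with the pairs $(\pi,\bl)$, where $\pi\in\Pi_n^\circ$ and $\bl=(\lambda^B)_{B\in\pi^*}$, with $\lambda^B$ a strict partition of $|B|$.
\item The center of $\EE_n^!$ is reduced, with normalization $\prod_{(\pi,\bl)}Z_{\pi,\bl}$ over the pairs in \textnormal{(5)}. Here, with $O(\bl)=\{B\in\pi^*: |B|-l(\lambda^B)\text{ is odd}\}$,
$$Z_{\pi,\bl}=\begin{cases}\kk[z_B: B\in\pi^*]& |O(\bl)|\text{ even},\\
\kk[z_B: B\in\pi^*][\omega]\big/\big(\omega^2-\prod_{B\in O(\bl)}z_B\big)& |O(\bl)|\text{ odd}.\end{cases}$$
\end{enumerate}
\end{theorem}

For $n=2,\dots,8$ the PI degrees are $1,2,4,6,20,36,112$. Part (6) is only a partial answer to \cite[Question~4.2]{WZ}, which asks for a presentation of the center itself.

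\smallskip
Walton and Zhang observed that semiprimeness would imply their conjecture \cite[Remark~4.1]{WZ}. Our second result is stronger than the conjecture, and it holds even when $\EE_n^!$ is not semiprime. Let $\mm$ be the graded maximal ideal.

\begin{theorem}\label{thm:depth}
We have $H^i_\mm(\EE_n^!)\ne0$ if and only if $1\le i\le\lfloor n/2\rfloor$. In particular, $\depth\EE_n^!=1$ for all $n\ge2$.
\end{theorem}

A connected graded algebra $A$ is {\it $p$-Koszul} if $\Ext_A^{i,j}(\kk,\kk)=0$ for all $i<j\le p$, where $j$ is the internal degree \cite[Section~2.4]{PP}. Roos \cite{Ro} showed that $\EE_n$ is not Koszul for $n\ge3$. Our third result locates the first failure, which does not depend on $n$.

\begin{theorem}\label{thm:koszul}
Let $n\ge3$.
\begin{enumerate}
\item $\Ext^{3,j}_{\EE_n^!}(\kk,\kk)=0$ for all $j\ne3$.
\item $\EE_n^!$ is $5$-Koszul.
\item $\dim\Ext^{4,6}_{\EE_n^!}(\kk,\kk)\ge\binom n3$. So $\EE_n^!$ is not $6$-Koszul.
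\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:coh}
For $n\ge3$, the algebra $\EE_n$ is $5$-Koszul and not $6$-Koszul. If $\chr\kk=0$, then $\Ext^*_{\EE_n}(\kk,\kk)$ satisfies no polynomial identity of degree less than $2d_n$.
\end{corollary}

The proofs build on several earlier ideas. Etingof \cite[Section~2]{WZ} described the subalgebra generated by the $y_{i,j}^2$ and found spin group algebras as quotients of $\EE_n^!$. Our maps $\phi_\pi$ are his quotients taken in families. Up to signs, $\EE_n^!$ is the algebra of the structure monoid $M_n$ of the transpositions; the signs reflect the twist equivalence found by Vendramin \cite{Ve}. The elements of $M_n$ are classified by an argument that goes back to Clebsch and Hurwitz. Dietzel, Feingesicht and Lebed \cite{DFL} decomposed $M_n$ over the partition lattice and computed its growth series. Colazzo, Jespers, Kubat and Van Antwerpen \cite{CJKV} gave a semiprimeness criterion and described prime ideals for a class of untwisted monoid algebras that contains $\kk M_n$. Parts (1) and (2) of Theorem~\ref{thm:ring} are signed counterparts of what \cite{CJKV,DFL} give for $\kk M_n$.

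\smallskip
In characteristic zero, the case $n=3$ of Corollary~\ref{cor:coh} is covered by \cite{SV}, and the Koszul complex for $n=4$ was analyzed by computer in \cite{HL}. Our proof of Theorem~\ref{thm:koszul} needs no computer. Its main outside ingredient is a theorem of Mulazzani and Piergallini \cite{MP} on liftable braids.

\smallskip
Section~\ref{sec:basis} gives a basis and an embedding of $\EE_n^!$. Theorems~\ref{thm:ring}, \ref{thm:depth} and~\ref{thm:koszul} are proved in Sections~\ref{sec:ring}, \ref{sec:depth} and~\ref{sec:koszul}, respectively. Open questions are collected in Section~\ref{sec:further}.

\section{A basis and an embedding of $\EE_n^!$}\label{sec:basis}

From now on we write $A:=\EE_n^!$. Its defining relations can be written uniformly as
\begin{equation}\label{eq:rel}
y_{i,j}\,y_{k,l}=-y_{s(k),s(l)}\,y_{i,j},\qquad s=(i\;j),
\end{equation}
for all $i\ne j$ and $k\ne l$. Applying \eqref{eq:rel} twice shows that $a_{i,j}:=y_{i,j}^2$ is central.

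\begin{notation}[$T$, $M_n$, $\beta_k$, $y_\mu$, type]
Let $T\subseteq S_n$ be the set of transpositions. Let $M_n$ be the monoid with generators $[s]$, for $s\in T$, and relations $[s][s']=[ss's][s]$.
\begin{itemize}
\item The braid group $\mathrm{Br}_d$ acts on $T^d$: the generator $\beta_k$ replaces the entries $(s,s')$ in positions $k,k+1$ by $(ss's,s)$. The elements of $M_n$ of degree $d$ are the orbits of this action.
\item For $\mu\in M_n$, choose a word representing $\mu$, and let $y_\mu\in A$ be the corresponding monomial in the $y_{i,j}$ with $i<j$. By \eqref{eq:rel}, another choice changes $y_\mu$ at most by a sign. So the $y_\mu$ span $A$, and $y_\mu y_\nu=\pm y_{\mu\nu}$.
\item The letters of a word generate $S_\pi$ for some $\pi\in\Pi_n$. Let $w\in S_\pi$ be their product, and let $m_B$ be the number of letters supported in $B\in\pi^*$. The triple $(\pi,w,(m_B))$ depends only on the class $\mu$ of the word. We call it the {\it type} of $\mu$, and we write $\pi=\pi(\mu)$.
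\item For $w\in S_\pi$ and $B\in\pi$, let $c_B(w)$ be the number of cycles of $w$ in $B$, fixed points included. Put $\ell_B(w)=|B|-c_B(w)$.
\end{itemize}
\end{notation}

The next lemma is known; see \cite[Section~3]{DFL}. We include a short proof.

\begin{lemma}\label{lem:type}
An element of $M_n$ is determined by its type. The types that occur are the triples $(\pi,w,(m_B))$ with $w\in S_\pi$ and $m_B\in|B|+c_B(w)-2+2\mathbb N$ for all $B\in\pi^*$.
\end{lemma}

\begin{proof}
The relations show that each $[s]^2$ is central and that $[s][s']^2=[s][ss's]^2$. Hence
\begin{equation}\label{eq:slide}
\nu\,[s']^2=\nu\,[gs'g^{-1}]^2\qquad\text{for }\nu\in M_n,\ s'\in T,\ g\in S_{\pi(\nu)}.
\end{equation}

Represent $\mu$ by a word with as few letters moving $n$ as possible. Using $[s'][s]=[s][ss's]$, bring these letters to the right end. They are then all equal, because $[(i\;n)][(j\;n)]=[(i\;j)][(i\;n)]$ for $i\ne j$. By induction on $n$,
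$$\mu=[(i_2\;2)]^{e_2}\cdots[(i_n\;n)]^{e_n}\qquad\text{with } i_k<k.$$
The $n!$ words of this shape with all $e_k\le1$ have distinct products. Let $u_w$ be the one with product $w$. Its letters are the edges of a forest, whose components are the cycles of $w$. Thus $\mu$ is $u_w$ times a product of squares.

Fix $B\in\pi(\mu)^*$, and let $b<b'$ be its two smallest elements. Among the squares supported in $B$, choose $c_B(w)-1$ that form a spanning tree on the set of cycles in $B$. Order them so that each joins a new cycle $c$ to the cycles already reached, starting from the cycle of $b$. By \eqref{eq:slide}, they may be replaced in turn by the squares $[(b\;\min c)]^2$. The other squares supported in $B$, say $g_B$ in number, may then all be replaced by $[(b\;b')]^2$.

The resulting word depends only on $\pi$, $w$ and the $g_B$, and
$$m_B=\ell_B(w)+2(c_B(w)-1)+2g_B=|B|+c_B(w)-2+2g_B.$$
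Conversely, each choice of $\pi$, $w\in S_\pi$ and $g_B\ge0$ gives a word of this type.
\end{proof}

\begin{notation}[$\TT_n$, $\TT_\pi$, $\phi_\pi$, $R_\pi$]\label{not:spin}
Take the real Clifford algebra on anticommuting generators $e_1,\dots,e_n$ with $e_i^2=1$. The elements $v_{i,j}=(e_i-e_j)/\sqrt2$ generate a central extension $\widetilde S_n$ of $S_n$ by the element $\epsilon=-1$ of order two. They satisfy $v_{i,j}^2=1$, $v_{j,i}=\epsilon v_{i,j}$, and $v_{i,j}v_{k,l}=\epsilon v_{s(k),s(l)}v_{i,j}$ for $s=(i\;j)$.

The {\it spin group algebra} is $\TT_n=\kk\widetilde S_n/(\epsilon+1)$; in characteristic two it is $\kk S_n$. It has a basis $\{\tau_w\}_{w\in S_n}$ with $\tau_w\tau_{w'}=\pm\tau_{ww'}$, and it is $\mathbb Z_2$-graded by the parity of $w$. The images $\tau_{i,j}$ of the $v_{i,j}$ satisfy \eqref{eq:rel}. Let $\TT_\pi$ be the span of the $\tau_w$ with $w\in S_\pi$.

With central variables $t_B$, define
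$$\phi_\pi\colon A\longrightarrow\TT_\pi[t_B:B\in\pi^*],\qquad
y_{i,j}\longmapsto\begin{cases}\tau_{i,j}t_B& i,j\in B\in\pi^*,\\0&\text{otherwise.}\end{cases}$$
This respects \eqref{eq:rel}: if $i,j$ lie in different blocks, both sides go to zero, and otherwise $s$ preserves every block. Put $R_\pi=\phi_\pi(A)$ and $t^m=\prod_Bt_B^{m_B}$.
\end{notation}

\begin{proposition}\label{pro:basis}
The following statements hold.
\begin{enumerate}
\item The $y_\mu$, for $\mu\in M_n$, form a basis of $A$.
\item $R_\pi$ has a basis consisting of the $\tau_wt^m$ with $w\in S_\pi$ and $m_B\in\ell_B(w)+2\mathbb N$.
\item $\bigcap_{\pi\in\Pi_n^\circ}\ker\phi_\pi=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f=\sum c_\mu y_\mu$ with some $c_\mu\ne0$. Choose $\pi$ minimal under refinement among the $\pi(\mu)$ with $c_\mu\ne0$. Now $\phi_\pi(y_\mu)=0$ unless $\pi(\mu)$ refines $\pi$, so only terms with $\pi(\mu)=\pi$ survive in $\phi_\pi(f)$. If $\mu$ has type $(\pi,w,m)$, then $\phi_\pi(y_\mu)=\pm\tau_wt^m$. These elements are linearly independent by Lemma~\ref{lem:type}, so $\phi_\pi(f)\ne0$. This proves (1), and shows that $\bigcap_{\pi\in\Pi_n}\ker\phi_\pi=0$.

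Part (2) holds because every $\mu$ is $u_w$ times a product of squares, and $u_w$ has $\ell_B(w)$ letters in $B$ when $w\in S_\pi$.

For (3), note that every $\pi$ satisfies $\pi^*\subseteq\sigma^*$ for some $\sigma\in\Pi_n^\circ$. Then $\phi_\pi$ is obtained from $\phi_\sigma$ by setting some variables to zero, so $\ker\phi_\sigma\subseteq\ker\phi_\pi$.
\end{proof}

So the Hilbert series of $A$, requested in \cite[Question~2.7]{WZ}, is the growth series of $M_n$ computed in \cite{DFL}. We will use it in the following form.

\begin{corollary}\label{cor:hilb}
We have
$$H_A(t)=\sum_{\pi\in\Pi_n}\prod_{B\in\pi^*}h_{|B|}(t),\qquad\text{where}\quad h_r(t)=\frac{t^{r-1}}{1-t}\prod_{k=2}^{r-1}(t+k).$$
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:type}, a block of size $r$ contributes $\sum_{w\in S_r}t^{r+c(w)-2}/(1-t^2)$, where $c(w)$ counts cycles. Now use $\sum_wt^{c(w)}=t(t+1)\cdots(t+r-1)$.
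\end{proof}

\section{Ring-theoretic preliminaries and Proof of Theorem~\ref{thm:ring}}\label{sec:ring}

\begin{notation}[$C$, $z_B$, $\pp_\pi$, $K_\pi$, $\Lambda_\pi$]\label{not:C}
Let $C$ be the central subalgebra generated by the $a_{i,j}$. The elements $y_{u_w}$ generate $A$ as a $C$-module, so $A$ is finite over $C$ and Noetherian. Put $z_B=t_B^2$. Then $\phi_\pi(C)=\kk[z_B:B\in\pi^*]$, so $\pp_\pi:=C\cap\ker\phi_\pi$ is prime. Let $K_\pi$ be the fraction field of $\phi_\pi(C)$, and put $\Lambda_\pi=R_\pi[z_B^{-1}:B\in\pi^*]$.

The algebra $\Lambda_\pi$ has a basis consisting of the $\tau_wt^m$ with $w\in S_\pi$, $m\in\mathbb Z^{\pi^*}$ and $m_B\equiv\ell_B(w)\pmod 2$. It is graded by $m$, and every graded component contains a unit. Its degree zero part is a twisted group algebra of the product of the alternating groups of the blocks.
\end{notation}

The first assertion below is due to Etingof in characteristic zero \cite[Section~2]{WZ}.

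\begin{lemma}\label{lem:frac}
The ring $C$ is reduced, and its minimal primes are the distinct ideals $\pp_\pi$ with $\pi\in\Pi_n^\circ$. Regular elements of $C$ are regular in $A$. If $Q(C)$ is the total quotient ring of $C$, then
$$A\otimes_CQ(C)\cong\prod_{\pi\in\Pi_n^\circ}R_\pi\otimes_{\phi_\pi(C)}K_\pi .$$
\end{lemma}

\begin{proof}
Suppose that $\pp_\sigma\subseteq\pp_\pi$, and let $B\in\pi^*$. For distinct $i,j\in B$ we have $a_{i,j}\notin\pp_\sigma$, so $B$ lies in a block $B'$ of $\sigma$. If $k\in B'\setminus B$, then $a_{i,j}-a_{i,k}$ lies in $\pp_\sigma$ but not in $\pp_\pi$. Hence $B=B'$, and $\pi^*\subseteq\sigma^*$. If $\pi\in\Pi_n^\circ$, this forces $\sigma=\pi$. So the $\pp_\pi$ with $\pi\in\Pi_n^\circ$ are pairwise incomparable. They intersect in zero by Proposition~\ref{pro:basis}(3), which gives the first assertion.

Next, $A$ embeds in $\prod_{\sigma\in\Pi_n^\circ}R_\sigma$, and $R_\sigma$ is torsion-free over $C/\pp_\sigma$. This gives the second assertion. Localizing the embedding at $\pp_\pi$ kills every factor except $R_\pi$, and $A$ maps onto $R_\pi$. This gives the third.
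\end{proof}

\begin{lemma}\label{lem:spec}
For each prime ideal $P$ of $A$ there is a unique $\pi\in\Pi_n$ such that $P\supseteq\ker\phi_\pi$ and $\phi_\pi(P)$ contains no $z_B$. Hence $\Spec A$ is the disjoint union of the sets $\Spec\Lambda_\pi$.
\end{lemma}

\begin{proof}
By Proposition~\ref{pro:basis}(3), $P$ contains some $\ker\phi_\pi$. Choose such a $\pi$ with $|\pi^*|$ minimal, and suppose that $z_B\in\phi_\pi(P)$. Let $I_B\subseteq R_\pi$ be the ideal spanned by the basis elements with $m_B>0$. Since $\ell_B(w)<|B|$, Proposition~\ref{pro:basis}(2) gives $I_B^{|B|+1}\subseteq z_BR_\pi$. So $I_B\subseteq\phi_\pi(P)$.

But $\phi_\pi^{-1}(I_B)=\ker\phi_{\pi'}$, where $\pi'$ is obtained by breaking $B$ into singletons. This contradicts minimality. Finally, $\pi$ is unique because $a_{i,j}\notin P$ exactly when $i$ and $j$ lie in the same block.
\end{proof}

\begin{lemma}\label{lem:semi}
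If $\chr\kk$ is zero or does not divide $n!/2$, then $\Lambda_\pi$ and $R_\pi$ are semiprime.
\end{lemma}

\begin{proof}
Let $N$ be a nonzero nilpotent ideal of $\Lambda_\pi$, and order $\mathbb Z^{\pi^*}$ lexicographically. The leading components of the elements of $N$ span a nonzero graded nilpotent ideal. Since every graded component contains a unit, this ideal meets the degree zero part nontrivially. That part is semisimple by Maschke's theorem, a contradiction. A nonzero nilpotent ideal of $R_\pi$ would generate one in its central localization $\Lambda_\pi$.
\end{proof}

We now recall Schur's theorem \cite{Sch}; see also \cite{HH}. If $\chr\kk=0$ and $r\ge2$, then $\TT_r=\prod_\lambda\TT^\lambda$ as $\mathbb Z_2$-graded algebras, where $\lambda$ runs over the strict partitions of $r$, and:
\begin{itemize}
\item if $r-l(\lambda)$ is even, then $\TT^\lambda\cong\mathrm{Mat}_{d_\lambda}(\kk)$;
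\item if $r-l(\lambda)$ is odd, then $\TT^\lambda\cong\mathrm{Mat}_{d_\lambda}(\kk)\times\mathrm{Mat}_{d_\lambda}(\kk)$, and the grading automorphism exchanges the two factors.
\end{itemize}

The algebra $\TT_\pi$ is the super tensor product of the algebras $\TT_{|B|}$, for $B\in\pi^*$. For $\bl=(\lambda^B)_{B\in\pi^*}$, let $e_\bl$ be the product of the identity elements of the $\TT^{\lambda^B}$. The $e_\bl$ are orthogonal central idempotents of $\Lambda_\pi$ with sum $1$.

\begin{lemma}\label{lem:center}
If $\chr\kk=0$, then the center of $e_\bl\Lambda_\pi$ is $Z_{\pi,\bl}[z_B^{-1}:B\in\pi^*]$.
\end{lemma}

\begin{proof}
The center is graded. Its elements of degree $m$ are the $ft^m$, where $f$ is central in $e_\bl\TT_\pi$ and has parity $m_B$ in the tensor factor $\TT^{\lambda^B}$. Put $\delta=\sum_Bm_B$. By the sign rule, these $f$ form the space $\bigotimes_BV_B$, where $V_B$ consists of the $x\in\TT^{\lambda^B}$ of parity $m_B$ such that
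$$gx=(-1)^{|g|(\delta-m_B)}xg\qquad\text{for all homogeneous }g\in\TT^{\lambda^B}.$$

Suppose that $\delta$ is even. If $m_B$ is even, then $V_B$ consists of the scalars. If $m_B$ is odd, then each $x\in V_B$ is normal and satisfies $x^2=-x^2$. So $V_B=0$ by semisimplicity.

Suppose that $\delta$ is odd. If $m_B$ is odd, then $V_B$ is the odd part of the center. It is spanned by a unit if $B\in O(\bl)$, and is zero otherwise. If $m_B$ is even, then $V_B$ consists of the even elements that commute with even elements and anticommute with odd ones. For $B\in O(\bl)$ this space is zero, since there is an odd central unit. For $B\notin O(\bl)$ it is spanned by the unit that implements the grading automorphism of the matrix algebra.

Thus the center is spanned by the Laurent monomials in the $z_B$ and, when $|O(\bl)|$ is odd, by their products with one further element $\omega=f\prod_{B\in O(\bl)}t_B$. Here $f$ is a unit, and $f^2$ is a scalar by the even case. Rescale $f$ so that $f^2=e_\bl$.
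\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
(1) The algebra $A$ is a subdirect product of the $R_\pi$, so the condition is sufficient by Lemma~\ref{lem:semi}.

Conversely, suppose that $q=\chr\kk>0$ divides $n!/2$. Let $\TT_n^{\rm ev}$ be the even part of $\TT_n$, and choose an even permutation $w$ of order $q$. Then $\tau_w$ generates a subalgebra $D\cong\kk[x]/(x^q-1)$, which is not semisimple. The algebra $\TT_n^{\rm ev}$ is free over $D$ and contains $D$ as a bimodule summand. So every $D$-module is a summand of the restriction of its induced module. If $\TT_n^{\rm ev}$ were semisimple, every $D$-module would therefore be projective.

Hence the radical $J$ of $\TT_n^{\rm ev}$ is nonzero. It is stable under conjugation by $\tau_{1,2}$, so $J\TT_n$ is a nilpotent ideal of $\TT_n$. Let $\pi$ be the partition with one block, and let $I\subseteq A$ be the ideal spanned by the $y_\mu$ with $\pi(\mu)=\pi$. By Lemma~\ref{lem:type}, $\phi_\pi$ embeds $I$ in $\TT_n[t]$, and the image contains $\TT_n^{\rm ev}t^{2n-2}$. Therefore $I\cap\phi_\pi^{-1}(J\TT_n[t])$ is a nonzero nilpotent ideal of $A$.

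\smallskip
(2) Since $A$ is finite over the affine central subalgebra $C$, the latter acts by scalars on a simple module. By Lemma~\ref{lem:spec}, the module is a simple module over $\Lambda_\pi/(z_B-\zeta_B:B\in\pi^*)$ for a unique $\pi$ and a unique $\zeta\in(\kk^\times)^{\pi^*}$. Conversely, $A$ maps onto each of these algebras. After fixing square roots, the substitution $t_B\mapsto\sqrt{\zeta_B}$ identifies this algebra with $\TT_\pi$.

\smallskip
(3) The map $y_{i,j}\mapsto\tau_{i,j}$ exhibits $\TT_n$ as a quotient of $A$. On the other hand, $A$ embeds in a product of polynomial rings over $\TT_n$. Since $\kk$ is infinite, these satisfy all identities of $\TT_n$.

\smallskip
(4) This follows from (3) and Schur's theorem.

\smallskip
(5) By Lemma~\ref{lem:frac}, $A$ embeds in $A\otimes_CQ(C)$, which is the product of the central localizations $e_\bl\Lambda_\pi\otimes K_\pi$ over all pairs $(\pi,\bl)$ with $\pi\in\Pi_n^\circ$. Each factor is finite-dimensional over $K_\pi$, and is semiprime by Lemma~\ref{lem:semi}. By Lemma~\ref{lem:center}, its center is the fraction field of the domain $Z_{\pi,\bl}$. So each factor is simple.

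The kernels of the maps from $A$ to these factors are therefore primes with zero intersection. No one of them contains another, because the identity element of each factor has a multiple in $A$ by a regular element of $C$. So they are exactly the minimal primes.

\smallskip
(6) Let $Z$ be the center of $A$. Then $Z\otimes_CQ(C)$ is the center of $A\otimes_CQ(C)$, which is the product of the fraction fields of the $Z_{\pi,\bl}$. So $Z$ is reduced, and this product is its total quotient ring. As $Z$ is finite over $C$, its normalization is the integral closure of $C$ in the product. Each $Z_{\pi,\bl}$ is finite over $\phi_\pi(C)$, and it is normal because $\prod_{B\in O(\bl)}z_B$ is squarefree. The claim follows.
\end{proof}

\section{Local cohomology and Proof of Theorem~\ref{thm:depth}}\label{sec:depth}

Recall that $H^i_\mm(A)=\varinjlim_r\Ext^i_A(A/A_{\ge r},A)$, and that $\depth A$ is the least $i$ with $\Ext_A^i(\kk,A)\ne0$. Since $A$ is finite over the central graded subalgebra $C$, we have
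$$H^i_\mm(A)\cong H^i_{C_{\ge1}}(A);$$
see \cite[Section~8]{AZ}. Indeed, both sides are computed by the \v{C}ech complex on the $a_{i,j}$. We use \cite{BH} for standard commutative algebra.

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Let $0\ne f\in A$. By Proposition~\ref{pro:basis}(3), $\phi_\pi(f)\ne0$ for some $\pi\in\Pi_n^\circ$. Since $n\ge2$, this $\pi$ has a block containing two elements $k,l$, and then no power of $a_{k,l}$ kills $f$. So $H^0_\mm(A)=0$. By Lemma~\ref{lem:frac}, the Krull dimension of $C$ is $\max|\pi^*|=\lfloor n/2\rfloor$. So $H^i_\mm(A)=0$ for $i>\lfloor n/2\rfloor$.

Now let $1\le i\le\lfloor n/2\rfloor$. Choose $\pi$ with exactly $i$ blocks, none of them a singleton. Write $C$ as a quotient of the polynomial ring $S$ in $N=\binom n2$ variables of degree two. The preimage $\mathfrak q$ of $\pp_\pi$ in $S$ has height $N-i$. By Lemma~\ref{lem:frac}, $A_{\mathfrak q}$ is a nonzero module of finite length over the regular local ring $S_{\mathfrak q}$. Hence
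$$\Ext^{N-i}_S(A,S)_{\mathfrak q}=\Ext^{N-i}_{S_{\mathfrak q}}(A_{\mathfrak q},S_{\mathfrak q})\ne0.$$
Graded local duality gives $H^i_\mm(A)\ne0$.

Finally, $H^0_\mm(A)=0$ gives $\Hom_A(\kk,A)=0$. If $\Ext^1_A(\kk,A)$ were zero, then so would be each $\Ext^1_A(A/A_{\ge r},A)$, and hence $H^1_\mm(A)$. Thus $\depth A=1$.
\end{proof}

\section{Koszulity and Proof of Theorem~\ref{thm:koszul} and Corollary~\ref{cor:coh}}\label{sec:koszul}

Write $\Ext^{i,j}_A$ for $\Ext^{i,j}_A(\kk,\kk)$. We use the following standard facts about quadratic algebras \cite[Chapters~1 and~2]{PP}. The space $\Ext^{i,j}_A$ vanishes if $i>j$, and also if $i\le2$ and $i\ne j$. Moreover,
\begin{equation}\label{eq:euler}
\dim\Ext_A^{j,j}=\dim(\EE_n)_j,\qquad\sum_{i,j}(-1)^i\dim\Ext_A^{i,j}\,t^j=\frac1{H_A(t)}.
\end{equation}
We first prove that $\Ext_A^3$ lies on the diagonal. Then \eqref{eq:euler} reduces $5$-Koszulity to an upper bound on $\dim(\EE_6)_5$, which we obtain from a spanning set.

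\begin{notation}[$E^i(\mu)$]
For $\mu\in M_n$, consider the complex whose $i$-th term has as basis the factorizations $\mu=\mu_1\cdots\mu_i$ with all $\mu_k\ne1$, with differential
$$(\mu_1,\dots,\mu_i)\longmapsto\sum_{k=1}^{i-1}(-1)^k(\mu_1,\dots,\mu_k\mu_{k+1},\dots,\mu_i).$$
Let $E^*(\mu)$ be the cohomology of the dual complex. Call $\mu$ {\it connected} if $|\pi(\mu)^*|=1$.
\end{notation}

\begin{lemma}\label{lem:kunneth}
The following statements hold.
\begin{enumerate}
\item $\Ext^{i,j}_A\cong\bigoplus_{\deg\mu=j}E^i(\mu)$.
\item Write $\mu=\prod_{B\in\pi(\mu)^*}\mu_B$ with $\mu_B$ supported in $B$. Then $E^*(\mu)\cong\bigotimes_BE^*(\mu_B)$, and $E^*(\mu_B)$ may be computed in the copy of $M_{|B|}$ on the set $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Proposition~\ref{pro:basis}(1), the normalized bar complex of $A$ is graded by $M_n$. To a factorization of $\mu$ attach the tensor $\pm y_{\mu_1}\otimes\dots\otimes y_{\mu_i}$, with the sign chosen so that the product is $y_\mu$. In this basis, the component of degree $\mu$ is the complex above.

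(2) The complex above is also the component of degree $\mu$ in the bar complex of $\kk M_n$. All factors of $\mu$ lie in the submonoid generated by the transpositions in $S_{\pi(\mu)}$. By Lemma~\ref{lem:type}, this submonoid is the direct product of the $M_{|B|}$. Now apply the K\"unneth formula.
\end{proof}

A tuple of transpositions is the monodromy of a simple branched covering of the disk, and its stabilizer in the braid group is the group of liftable braids. A half-twist is a conjugate of $\beta_1^{\pm1}$. In this language we have the following result; see \cite{WW} for explicit generators.

\begin{theorem}[Mulazzani and Piergallini \cite{MP}]\label{thm:MP}
Let $u$ be a $j$-tuple of transpositions that generate $S_r$. Then the stabilizer of $u$ in $\mathrm{Br}_j$ is generated by those of its elements that have the form $\gamma\beta_1^e\gamma^{-1}$, with $\gamma\in\mathrm{Br}_j$ and $e\in\mathbb Z$. \qed
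\end{theorem}

The next proof is a cochain version of Armstrong's description of the fundamental group of an orbit space \cite{Ar}.

\begin{proposition}\label{pro:ext3}
If $j=\deg\mu\ge4$, then $E^3(\mu)=0$.
\end{proposition}

\begin{proof}
If $\mu$ is not connected, then Lemma~\ref{lem:kunneth}(2) expresses $E^3(\mu)$ as a sum of tensor products of spaces $E^i(\mu_B)$ with $i\le2$. These vanish unless $i=\deg\mu_B$, so $E^3(\mu)=0$. Assume from now on that $\mu$ is connected.

Let $\mathcal O\subseteq T^j$ be the braid orbit of words representing $\mu$. Fix cutting positions $a_1<\dots<a_{i-1}$ in $[j-1]$. The factorizations of $\mu$ with these cuts are the orbits on $\mathcal O$ of the group generated by the $\beta_k$ with $k\notin\{a_1,\dots,a_{i-1}\}$. So a $3$-cocycle is a family of functions $f_{a,b}\colon\mathcal O\to\kk$, for $a<b$ in $[j-1]$, such that
\begin{itemize}
\item $f_{a,b}$ is invariant under $\beta_k$ for $k\ne a,b$;
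\item $f_{b,c}-f_{a,c}+f_{a,b}=0$ for $a<b<c$.
\end{itemize}
It is a coboundary if $f_{a,b}=g_b-g_a$ for functions $g_a$ that are invariant under $\beta_k$ for all $k\ne a$.

Put $g_1=0$ and $g_a=f_{1,a}$ for $a>1$. Then $f_{a,b}=g_b-g_a$, but the $g_a$ need not have the required invariance. By the invariance of the $f_{a,b}$, the scalar
$$\theta(k,u):=g_a(\beta_ku)-g_a(u)$$
does not depend on the choice of $a\ne k$. Regard $\theta$ as a $1$-cochain on the connected graph with vertex set $\mathcal O$ and an edge from $u$ to $\beta_ku$ for each pair $(k,u)$.

If a closed path avoids some generator $\beta_a$, then the sum of $\theta$ along it is zero, since it telescopes in terms of $g_a$. Each defining relation of $\mathrm{Br}_j$ involves only two of the $j-1\ge3$ generators. Hence, for fixed $u\in\mathcal O$, summing $\theta$ along closed paths at $u$ defines a homomorphism from the stabilizer of $u$ to $(\kk,+)$.

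An element $\gamma\beta_1^e\gamma^{-1}$ of the stabilizer is represented by a path from $u$ to $\gamma^{-1}u$, then a closed path using only $\beta_1$, and then the first path reversed. So the homomorphism kills this element. By Theorem~\ref{thm:MP}, the homomorphism is zero.

Therefore $\theta(k,u)=h(\beta_ku)-h(u)$ for some function $h\colon\mathcal O\to\kk$. The function $g_a-h$ is invariant under $\beta_k$ for all $k\ne a$, and $f_{a,b}=(g_b-h)-(g_a-h)$. So the cocycle is a coboundary.
\end{proof}

We turn to $\EE_n$. Call a word in the positive integers {\it admissible} if it has no consecutive subword $a\,v\,a$, where $a$ is a letter and $v$ is a possibly empty word of distinct letters smaller than $a$. Let $s_r(t)$ count the admissible words on $[r]$ by length. The cyclic relations used in the next proof are due to Fomin and Kirillov \cite[Section~7]{FK}.

\begin{lemma}\label{lem:span}
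Coefficientwise, $H_{\EE_n}(t)\le s_1(t)s_2(t)\cdots s_{n-1}(t)$.
\end{lemma}

\begin{proof}
Put $\xi_i=x_{i,n}$. For distinct $i,j,l<n$, the defining relations give
\begin{equation}\label{eq:star}
x_{i,j}\xi_j=\xi_ix_{i,j}+\xi_j\xi_i,\qquad x_{i,j}\xi_i=\xi_jx_{i,j}-\xi_i\xi_j,\qquad x_{i,j}\xi_l=\xi_lx_{i,j}.
\end{equation}
So $\EE_n$ is spanned by the products of a word in the $\xi_i$ with an element of the image of $\EE_{n-1}$. By induction on $n$, it suffices to show that the admissible words span the subalgebra generated by the $\xi_i$.

For distinct $i_1,\dots,i_r<n$, put
$$\rho(i_1,\dots,i_r)=\sum_{a=1}^r\xi_{i_a}\xi_{i_{a+1}}\cdots\xi_{i_r}\xi_{i_1}\cdots\xi_{i_{a-1}}\xi_{i_a}.$$
Then $\rho(i_1)=\xi_{i_1}^2=0$. If $i<n$ is a further index, then \eqref{eq:star} gives
$$x_{i,i_r}\,\rho(i_1,\dots,i_r)=\rho(i_1,\dots,i_{r-1},i)\,x_{i,i_r}+\rho(i_1,\dots,i_r,i).$$
By induction on $r$, all these elements vanish. When $i_1$ is the largest index, the lexicographically largest term of $\rho(i_1,\dots,i_r)$ is $\xi_{i_1}\cdots\xi_{i_r}\xi_{i_1}$. So every inadmissible word is a combination of smaller words of the same length.
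\end{proof}

\begin{lemma}\label{lem:count}
We have $\dim(\EE_6)_5\le16605$ and $(\EE_3)_6=0$.
\end{lemma}

\begin{proof}
Let $N(r,d)$ be the number of admissible words of length $d$ whose set of letters is exactly $[r]$. Clearly $N(r,r)=r!$. The admissible words on $[2]$ are $\emptyset,1,2,12,21,121$.

In a word of length $r+1$, one letter occurs twice, say with $g$ letters in between. There are $r-g$ choices of positions and $r!$ ways to fill them. The word is admissible unless the repeated letter is the largest of these $g+1$ letters. So
$$N(r,r+1)=r!\sum_{g=1}^{r-1}(r-g)\frac g{g+1},$$
which is $1,10,86$ for $r=2,3,4$. Also $N(3,5)=9$: there are eight words with a single $3$, and the word $31213$.

Since $s_r(t)=\sum_{k,d}\binom rkN(k,d)t^d$, we get these coefficients:
$$\begin{array}{c|rrrrrr}
&1&t&t^2&t^3&t^4&t^5\\\hline
s_1&1&1&0&0&0&0\\
s_2&1&2&2&1&0&0\\
s_3&1&3&6&9&10&9\\
s_4&1&4&12&30&64&122\\
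s_5&1&5&20&70&220&640\\\hline
s_1s_2s_3&1&6&19&42&71&96\\
s_1\cdots s_4&1&10&55&220&711&1960\\
s_1\cdots s_5&1&15&125&765&3831&16605
\end{array}$$
Moreover, $s_1s_2$ is a polynomial of degree four. Now apply Lemma~\ref{lem:span}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:koszul}]
(1) This follows from Lemma~\ref{lem:kunneth}(1) and Proposition~\ref{pro:ext3}. In particular, $A$ is $4$-Koszul.

\smallskip
(2) By (1), it remains to show that $\Ext_A^{4,5}=0$. First let $n=6$. Corollary~\ref{cor:hilb} gives
\begin{align*}
H_A(t)&=1+15h_2+45h_2^2+15h_2^3+20h_3+60h_2h_3+10h_3^2\\
&\qquad+15h_4+15h_2h_4+6h_5+h_6\\
&=1+15t+100t^2+390t^3+994t^4+1800t^5+\cdots,
\end{align*}
and therefore
$$1/H_A(t)=1-15t+125t^2-765t^3+3831t^4-16605t^5+\cdots.$$
By \eqref{eq:euler}, part (1) and Lemma~\ref{lem:count},
$$\dim\Ext_A^{4,5}=\dim(\EE_6)_5-16605\le0.$$
So the claim holds for $n=6$.

Now let $n$ be arbitrary, and let $\mu\in M_n$ have degree five. If $\mu$ is connected, then its five letters move at most six points. By Lemma~\ref{lem:kunneth}, $E^4(\mu)$ is isomorphic to a summand of $\Ext^{4,5}_{\EE_6^!}=0$. If $\mu$ is not connected, then every $\mu_B$ has degree at most four. By $4$-Koszulity, $E^*(\mu_B)$ is concentrated in degree $\deg\mu_B$. So $E^*(\mu)$ is concentrated in degree five, and again $E^4(\mu)=0$.

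\smallskip
(3) For $n=3$, Corollary~\ref{cor:hilb} gives
$$\frac1{H_A(t)}=\frac{1-t}{(1+t)(1+t+t^2)}=\frac{(1-t)^2(1-t+t^2)}{1-t^6},$$
in which $t^6$ has coefficient $1$. By \eqref{eq:euler}, part (1) and Lemma~\ref{lem:count}, we get $\dim\Ext_A^{4,6}-\dim\Ext_A^{5,6}=1$. So $E^4(\mu)\ne0$ for some $\mu\in M_3$ of degree six. Since $\EE_2^!=\kk[y_{1,2}]$ is Koszul, $\pi(\mu)$ has a single block of size three.

For general $n$, each three-element subset of $[n]$ supports a copy of $\mu$. These copies are distinct, so Lemma~\ref{lem:kunneth} gives the bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coh}]
If a quadratic algebra $D$ is $(p-1)$-Koszul, then $\Ext_D^{i,p}$ is dual to $\Ext_{D^!}^{p-i+2,p}$ for $2<i<p$ \cite[Proposition~2.4.5]{PP}. Apply this to $D=\EE_n^!$ with $p=4,5,6$ and use Theorem~\ref{thm:koszul}. We find that $\EE_n$ is $5$-Koszul and that $\Ext^{4,6}_{\EE_n}\ne0$.

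For the last assertion, $\EE_n^!$ is a subalgebra of $\Ext^*_{\EE_n}(\kk,\kk)$, and $\mathrm{Mat}_{d_n}(\kk)$ satisfies no identity of degree less than $2d_n$. Now apply Theorem~\ref{thm:ring}(4).
\end{proof}

\section{Further directions}\label{sec:further}

\subsection{On the center of $\EE_n^!$}
By Proposition~\ref{pro:basis}(3), an element $f$ is central if and only if every $\phi_\pi(f)$ has coefficients in the center of $\TT_\pi$. Theorem~\ref{thm:ring}(6) finds the components of the center up to normalization. We have not determined how they are glued, so \cite[Question~4.2]{WZ} remains open in the following form.

\begin{question}
Which subalgebra of $\prod_{(\pi,\bl)}Z_{\pi,\bl}$ is the center of $\EE_n^!$, and what are its generators and relations?
\end{question}

\subsection{On the first off-diagonal cohomology}
In internal degree six, only $\Ext^{4,6}$ and $\Ext^{5,6}$ of $\EE_n^!$ can be nonzero off the diagonal. By Lemma~\ref{lem:kunneth}, both are determined for all $n$ by the case $n=7$.

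\begin{question}
Is $\Ext^{5,6}_{\EE_n^!}(\kk,\kk)=0$? What is the dimension of $\Ext^{4,6}_{\EE_n^!}(\kk,\kk)$?
\end{question}

\subsection{On other Coxeter groups}
The relations \eqref{eq:rel} make sense for any finite Coxeter group $W$, with generators indexed by the roots. The analogue of the first assertion of Lemma~\ref{lem:type} is a conjecture of Lewis on Hurwitz orbits of reflection factorizations; see \cite{We} for the statement and for types $B$ and $D$.

\begin{question}
What are the analogues of Theorems~\ref{thm:ring}, \ref{thm:depth} and~\ref{thm:koszul} for $W$?
\end{question}

\end{document}
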